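\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\RM}{RM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum additive Hermitian and alternating rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
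\maketitle

\begin{abstract}
Schmidt proved that an additive code of Hermitian $n\times n$ matrices over $\F_{q^2}$ with minimum rank distance $d$ has at most $q^{n(n-d+1)}$ elements. He constructed codes of this size except when $n$ and $d$ are both even and $4\le d\le n-2$. We give one construction which attains the bound for all $q$, $n$ and $d$. It rests on a semilinear map without eigenvectors, a tool which Csajb\'ok, Marino, Polverino and Zullo also used to construct maximum scattered linear sets.

For alternating matrices of even order it was the upper bound that was missing. We prove Cooperstein's conjecture: an additive code of alternating $n\times n$ matrices over $\F_q$ with minimum rank distance $2\delta$ has at most $q^{n(n-2\delta+1)/2}$ elements. This bound is sharp.
\end{abstract}

\section{Introduction}

Let $q=p^h$, $p$ prime, and let $X$ be an additive group of matrices over a finite field. A subset $\cC$ of $X$ is a {\it $d$-code} if $\rk(A-B)\ge d$ for any two distinct $A,B\in\cC$. It is {\it additive} if it is a subgroup of $X$, and it is {\it maximum additive} if no additive $d$-code of $X$ is larger. We write $\Her(n,q)$ for the group of Hermitian $n\times n$ matrices over $\F_{q^2}$, and $\Alt(n,q)$ for the group of alternating $n\times n$ matrices over $\F_q$ (skew-symmetric with zero diagonal). Matrices will be identified with the corresponding forms.

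When $X$ consists of all matrices of a given size, the maximum additive codes are the additive MRD-codes, which exist for all parameters by Delsarte \cite{Del}. For symmetric matrices the size of a maximum additive code was determined by Schmidt \cite{S10,S15}. For Hermitian and for alternating matrices one family of parameters was left open in each case. To our knowledge both families have remained open, and the purpose of this paper is to settle them.

By \cite[Theorem 1]{S18}, every additive $d$-code $\cC$ of $\Her(n,q)$, $1\le d\le n$, satisfies
\begin{equation}\label{herbound}
|\cC|\le q^{n(n-d+1)},
\end{equation}
and for $d$ odd the same holds without additivity. The paper \cite{S18} gives additive codes attaining \eqref{herbound} when $n-d$ is odd, when $n$ and $d$ are both odd, and when $d\in\{2,n\}$; see also \cite{DGS}. Further maximum additive $2$-codes were found by Trombetti and Zullo \cite{TZ}. These results leave out the parameters
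\begin{equation}\label{open}
n \text{ and } d \text{ even},\qquad 4\le d\le n-2 .
\end{equation}
In Theorem \ref{thm:her} we show that \eqref{herbound} is attained for all $q$, $n$ and $d$, and so in particular in the range \eqref{open}.

A related idea appears in the theory of scattered linear sets. Using a criterion from \cite{BGMP}, Csajb\'ok, Marino, Polverino and Zullo \cite[Section 2]{CMPZ} obtain a maximum scattered linear set of $\PG(2,q^{2t})$ from an $\F_{q^t}$-semilinear map $f$ of $\F_{q^{3t}}$ such that $f(x)/x\notin\F_{q^t}$ for all $x\ne0$. They find $f$ by multiplying a semilinear map by a scalar which destroys all of its eigenvectors. We also rescale a semilinear map, on a two-dimensional $\F_{q^n}$-space, and we choose the scalar so that $f$ is also unitary. Our code consists of the self-adjoint polynomials of bounded degree in $f$ and $f^{-1}$. The absence of eigenvectors halves the usual bound on the dimension of their kernels, which is exactly what \eqref{herbound} requires.

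\medskip

Alternating matrices have even rank, so we consider $2\delta$-codes of $\Alt(n,q)$ with $1\le\delta\le n/2$. Delsarte and Goethals \cite{DG} proved that such a code $\cC$ satisfies
\begin{equation}\label{dgbound}
|\cC|\le\begin{cases} q^{n(n-2\delta+1)/2}& \text{for $n$ odd},\\ q^{(n-1)(n-2\delta+2)/2}&\text{for $n$ even}.\end{cases}
\end{equation}
For $n$ odd they attained the bound with $\F_q$-linear codes. For $n$ and $q$ even they attained it with codes which are not additive when $\delta\ge2$. The classical $\F_q$-linear codes with $n$ even have only $q^{n(n-2\delta+1)/2}$ elements, and Cooperstein \cite{Coo} conjectured that this cannot be improved; see also \cite{S20}. The cases known to us are $\delta=2$ \cite{Hei,Coo}, $\delta=n/2$ (see \cite{Nyb}) and $\delta=n/2-1$ \cite{Gow}. In Section 3 we prove the conjecture for all $q$, $n$ and $\delta$, and for all additive codes (Theorem \ref{thm:alt}). That section is independent of Section 2. It ends with consequences for quadratic forms and for linear subcodes of second order Reed--Muller codes.

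\section{Maximum additive codes in $\Her(n,q)$}

In view of \eqref{herbound}, we have to find $q^{n(n-d+1)}$ Hermitian forms which make up an additive $d$-code. In this section we construct them from a single unitary map.

Consider the commutative ring $E=\F_{q^n}\otimes_{\F_q}\F_{q^2}$ and its subfields
\[
L=\F_{q^n}\otimes1,\qquad K=1\otimes\F_{q^2}.
\]
Then $L\cap K=\F_q$, also when $n$ is even, and $E$ has dimension $n$ over $K$ and dimension $2$ over $L$. The rules
\[
\sigma(a\otimes c)=a^q\otimes c,\qquad \overline{a\otimes c}=a\otimes c^q
\]
define two commuting automorphisms of $E$, whose fixed rings are $K$ and $L$, respectively. For $x\in E$ put
\[
\Tr(x)=\sum_{i=0}^{n-1}\sigma^i(x)\in K,\qquad \N(x)=\prod_{i=0}^{n-1}\sigma^i(x)\in K.
\]
The trace form of $\F_{q^n}$ over $\F_q$ is non-degenerate, and hence
\[
\la x,y\ra=\Tr(x\bar y)
\]
is a non-degenerate Hermitian form on the $K$-space $E$. Put $\E=\End_K(E)$. We identify each element of $E$ with the multiplication map it induces. The elements of $L$ are then self-adjoint.

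If $n$ is odd, then $E$ is a field of order $q^{2n}$. If $n$ is even, then $a\otimes c\mapsto(ac,ac^q)$ identifies $E$ with $\F_{q^n}\times\F_{q^n}$. In these coordinates
\begin{equation}\label{coord}
\sigma(u,v)=(v^q,u^q),\qquad \overline{(u,v)}=(v,u),\qquad K=\{(c,c^q)\colon c\in\F_{q^2}\}.
\end{equation}

The map $\sigma$ is unitary and $L$-semilinear, but it has eigenvectors over $L$. Our first lemma removes them by rescaling (cf.\ \cite[Lemma 2.1]{CMPZ}). The equation $z\bar z=1$ has $q+1\ge3$ solutions in $K$, and only $\pm1$ among them lie in $\F_q$. So an element $z$ as in the lemma exists for every $q$.

\begin{lemma}\label{lem:map}
Let $z\in K\setminus\F_q$ with $z\bar z=1$. There is a unit $\gamma\in E$ such that the $K$-linear map $f\colon x\in E\mapsto\gamma\sigma(x)\in E$ has the following properties:
\begin{enumerate}
\item[(i)] $f(ax)=a^qf(x)$ for all $a\in L$ and $x\in E$;
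\item[(ii)] $\la f(x),f(y)\ra=\la x,y\ra$ for all $x,y\in E$;
\item[(iii)] $f^n=z$.
\end{enumerate}
In particular, $f(x)\notin Lx$ for every non-zero $x\in E$.
\end{lemma}

\begin{proof}
The map $\N$ sends the units of $E$ onto $K^*$. For $n$ odd it is the norm of the field extension $E/K$. For $n$ even, \eqref{coord} gives $\N(u,1)=(c,c^q)$ with $c=\N_{q^n/q^2}(u)$, and $c$ takes all values in $\F_{q^2}^*$.

Write $z=w/\bar w$ with $w\in K^*$, choose a unit $b\in E$ with $\N(b)=w$, and put $\gamma=b/\bar b$. Then $\gamma\bar\gamma=1$ and $\N(\gamma)=z$. Property (i) is clear. Next,
\[
\la f(x),f(y)\ra=\Tr\big(\gamma\bar\gamma\,\sigma(x\bar y)\big)=\Tr(x\bar y),
\]
which is (ii), and $f^n=\N(\gamma)\sigma^n=z$, which is (iii).

Finally, if $f(x)=ax$ with $a\in L$ and $x\neq0$, then $zx=f^n(x)=\N(a)x$. Since $x$ is a non-zero vector of a $K$-space, this gives $z=\N(a)\in\F_q$, a contradiction.
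\end{proof}

Fix such a map $f$. Polynomials in a semilinear map without invariant subspaces were used by Jha and Johnson \cite{JJ} to construct semifields, and by Sheekey \cite{Sh} to construct MRD-codes. The next lemma is a case of the rank estimate behind Sheekey's codes, and we include a direct proof.

\begin{lemma}\label{lem:kernel}
Let $r\le s$ be integers and let $P=\sum_{j=r}^{s}a_jf^j$, where $a_r,\dots,a_s\in L$ are not all zero. Then
\[
\dim_K\ker P\le\frac{s-r}{2}.
\]
\end{lemma}

\begin{proof}
We may assume $a_ra_s\ne0$. Let $R\subseteq\E$ be the set of all finite sums $\sum_{j\in\mathbb Z}b_jf^j$ with $b_j\in L$. By Lemma \ref{lem:map} (i) it is a subring of $\E$. It contains $L$ and $f^n=z$. As $z\notin\F_q$, it contains $K=\F_q(z)$, hence $E$, and hence $\sigma=\gamma^{-1}f$. Every $\F_q$-linear map of $\F_{q^n}$ is given by a $q$-polynomial, so $\E=\End_{\F_q}(\F_{q^n})\otimes\F_{q^2}$ is generated by $E$ and $\sigma$. Therefore $R=\E$.

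Put $\kappa=\dim_K\ker P$. The left ideal $\E P$ consists of the elements of $\E$ which vanish on $\ker P$. Restriction to $\ker P$ thus gives isomorphisms of left $L$-spaces
\[
\E/\E P\cong\Hom_K(\ker P,E)\cong E^\kappa,
\]
and so $\dim_L\E/\E P=2\kappa$.

On the other hand, for every $i\in\mathbb Z$ we have
\[
f^iP=\sum_{j=r}^{s}\sigma^i(a_j)f^{i+j}\in\E P,
\]
and the first and the last coefficient of this sum are non-zero. Modulo $\E P$, each power of $f$ is therefore an $L$-linear combination of the $s-r$ preceding powers, and also of the $s-r$ following ones. Since $R=\E$, it follows by induction in both directions that $\E/\E P$ is spanned over $L$ by the classes of $f^j$, $r\le j<s$. Hence $2\kappa\le s-r$.
\end{proof}

Because $f$ is unitary, the range of exponents $-m\le j\le m$ is preserved by taking adjoints. This leads to the codes.

\begin{theorem}\label{thm:her}
Let $q$ be any prime power, let $1\le d\le n$ and put $m=n-d$. For ${\bf a}=(a_0,\dots,a_m)\in L^{m+1}$ define
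\[
H_{\bf a}(x,y)=\Tr\Big(a_0x\bar y+\sum_{j=1}^{m}a_j\big(f^j(x)\,\bar y+x\,\overline{f^j(y)}\big)\Big).
\]
Then $\cH_d=\{H_{\bf a}\colon{\bf a}\in L^{m+1}\}$ is an $\F_q$-linear $d$-code of $\Her(n,q)$ of size $q^{n(n-d+1)}$. Consequently, a maximum additive $d$-code of $\Her(n,q)$ has exactly $q^{n(n-d+1)}$ elements.
\end{theorem}

\begin{proof}
The adjoint of $f$ is $f^{-1}$, by Lemma \ref{lem:map} (ii), so the adjoint of $a_jf^j$ is $f^{-j}a_j=\sigma^{-j}(a_j)f^{-j}$. Hence
\begin{equation}\label{Pa}
P_{\bf a}=a_0+\sum_{j=1}^m\big(a_jf^j+\sigma^{-j}(a_j)f^{-j}\big)
\end{equation}
is self-adjoint, and $H_{\bf a}(x,y)=\la P_{\bf a}(x),y\ra$. Thus $H_{\bf a}$ is a Hermitian form on the $n$-dimensional $K$-space $E$, and its radical is $\ker P_{\bf a}$.

If ${\bf a}\ne{\bf 0}$, then Lemma \ref{lem:kernel} with $r=-m$ and $s=m$ gives $\dim_K\ker P_{\bf a}\le m$. So $\rk H_{\bf a}\ge n-m=d$, and in particular $H_{\bf a}\neq0$. The map ${\bf a}\mapsto H_{\bf a}$ is $\F_q$-linear, so it is injective and its image is a $d$-code with $q^{n(m+1)}$ elements. The last statement follows from \eqref{herbound}.
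\end{proof}

\begin{remark}
{\rm The codes are nested, $\cH_n\subset\cH_{n-1}\subset\dots\subset\cH_1=\Her(n,q)$, and each of them is maximum additive. The rescaling in Lemma \ref{lem:map} is essential. With $f=\sigma$, the same formula gives the Hermitian extensions of the symmetric forms used in \cite{S15}, and for these one only has $\dim_K\ker P_{\bf a}\le2m$.}
\end{remark}

In the range \eqref{open} the codes can be written down without tensor products.

\begin{example}
{\rm Let $n\geq4$ be even and let $\beta$ be a primitive element of $\F_{q^n}$. In the coordinates \eqref{coord} take $\gamma=(\beta,\beta^{-1})$. Then $\gamma\bar\gamma=1$, and the first coordinate of $z=\N(\gamma)$ is $\N_{q^n/q^2}(\beta)^{1-q}$, which has order $q+1$. So
\[
f(u,v)=(\beta v^q,\beta^{-1}u^q)
\]
has the properties in Lemma \ref{lem:map}. A Hermitian form is determined by its values $H(x,x)$. For $d=n-2$ and $x=(u,v)$ these are
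\[
\Tr_{q^n/q}\Big(a_0uv+a_1\big(\beta^{-1}u^{q+1}+\beta v^{q+1}\big)+a_2\big(\beta^{1-q}u^{q^2}v+\beta^{q-1}uv^{q^2}\big)\Big),
\]
with $a_0,a_1,a_2\in\F_{q^n}$. Here $c\in\F_{q^2}$ acts by $(u,v)\mapsto(cu,c^qv)$. For $n=6$ we obtain an additive $4$-code of $\Her(6,q)$ with $q^{18}$ elements, the first case of \eqref{open}.}
\end{example}

Several values of $z$ can be used at once, just as several norms are used in the linearized Reed--Solomon codes of \cite{MP}. The {\it sum-rank} of $(A_1,\dots,A_t)\in\Her(n,q)^t$ is $\rk A_1+\dots+\rk A_t$.

\begin{proposition}
Let $1\le t\le q/2$ and $1\le d\le tn$. The largest subgroups of $\Her(n,q)^t$ whose non-zero elements have sum-rank at least $d$ have order $q^{n(tn-d+1)}$.
\end{proposition}

\begin{proof}
Let $\cC$ be a subgroup with this sum-rank property, and write $d-1=an+b$ with $0\le b<n$. Deleting the first $a$ components is injective on $\cC$. The resulting words which vanish in the last $t-a-1$ components form an additive $(b+1)$-code of $\Her(n,q)$. By \eqref{herbound},
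\[
|\cC|\le q^{n^2(t-a-1)}q^{n(n-b)}=q^{n(tn-d+1)}.
\]

The solutions of $z\bar z=1$ in $K\setminus\F_q$ form $\lfloor q/2\rfloor$ conjugate pairs. Choose $z_1,\dots,z_t$ in distinct pairs, with corresponding maps $f_1,\dots,f_t$. Put $f=(f_1,\dots,f_t)\in\E^t$ and embed $L$ diagonally in $\E^t$. The $z_i$ have distinct minimal polynomials over $\F_q$, so $f^n=(z_1,\dots,z_t)$ generates $K^t$ over $\F_q$. Hence $L$, $f$ and $f^{-1}$ generate $\E^t$. The proof of Lemma \ref{lem:kernel}, with $\E^t$ in place of $\E$, now bounds the sum of the dimensions of the kernels of the $t$ components of $P$ by $(s-r)/2$. So \eqref{Pa}, with $m=tn-d$, gives a subgroup of order $q^{n(m+1)}$ whose non-zero elements have sum-rank at least $tn-m=d$.
\end{proof}

\section{Maximum additive codes in $\Alt(n,q)$}

For alternating matrices the codes are classical, and the task is to show that there are no larger additive ones. Since $|\Alt(n,q)|=q^{n(n-1)/2}$, Cooperstein's conjecture says that a $2\delta$-code which is a subgroup has index at least $q^{n(\delta-1)}$.

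We use the fact underlying the Chevalley--Warning theorem (see \cite[Chapter 6]{LN}):
\begin{equation}\label{CW}
\sum_{x\in\F_p^e}g(x)=0\quad\text{for each } g\in\F_p[x_1,\dots,x_e]\text{ with }\deg g<e(p-1).
\end{equation}
Indeed, each monomial of $g$ has an exponent $i<p-1$, and $\sum_{x\in\F_p}x^i=0$ for such $i$. We apply \eqref{CW} to one row of the matrix at a time, and the row is chosen separately for each monomial.

Fix an $\F_p$-basis of $\F_q$. By a {\it polynomial on $\Alt(n,q)$} we mean a polynomial over $\F_p$ whose variables are the $h$ coordinates of each entry $A_{ij}$, $i<j$.

\begin{lemma}\label{lem:sum}
Let $1\le k\le(n-1)/2$, and let $g$ be a polynomial on $\Alt(n,q)$ of degree less than $nkh(p-1)$. Then
\[
\sum_{A\in\Alt(n,q),\ \rk A\le2k}g(A)=0.
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is a monomial. For $1\le i\le n$ let $w_i$ be its total degree in the variables which come from the entries of row $i$ and column $i$. Each variable is counted for exactly two values of $i$, so
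\[
w_1+\dots+w_n=2\deg g<2nkh(p-1).
\]
Hence $w_i<2kh(p-1)$ for some $i$. After a simultaneous permutation of rows and columns we may assume $i=n$. Write
\[
A=\begin{pmatrix}A'&v\\-v^T&0\end{pmatrix},\qquad A'\in\Alt(n-1,q),\quad v\in\F_q^{n-1}.
\]
If $v=A'x$ for some $x$, then $x^TA'x=0$ shows that the last row and column of $A$ can be cleared, so $\rk A=\rk A'$. If $v$ is not in the column space of $A'$, then $\rk A=\rk A'+2$. As $\rk A'$ is even, the set $S(A')$ of those $v$ for which $\rk A\le2k$ is
\begin{itemize}
\item empty, if $\rk A'>2k$;
\item the column space of $A'$, if $\rk A'=2k$;
\item the whole of $\F_q^{n-1}$, if $\rk A'\le2k-2$.
\end{itemize}
Since $n-1\ge2k$, in the last two cases $S(A')$ is an $\F_p$-subspace of dimension $e\ge2kh$. For fixed $A'$, the restriction of $g$ to this subspace is a polynomial of degree at most $w_n<e(p-1)$ in $e$ linear coordinates. By \eqref{CW} its sum over $S(A')$ is zero. Summing over $A'$ gives the assertion.
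\end{proof}

Applied to the characteristic function of a subgroup, the lemma yields the conjecture.

\begin{theorem}\label{thm:alt}
Let $q$ be any prime power and let $1\le\delta\le n/2$. A maximum additive $2\delta$-code of $\Alt(n,q)$ has exactly $q^{n(n-2\delta+1)/2}$ elements.
\end{theorem}

\begin{proof}
For $\delta=1$ the whole of $\Alt(n,q)$ is a $2$-code, so let $k=\delta-1\ge1$. Let $\cC$ be an additive $2\delta$-code, of index $p^c$ in $\Alt(n,q)$, and suppose that $c<nkh$. There are $\F_p$-linear forms $\ell_1,\dots,\ell_c$ on $\Alt(n,q)$ whose common kernel is $\cC$. The polynomial
\[
g=\prod_{i=1}^c\big(1-\ell_i^{\,p-1}\big)
\]
takes the value $1$ on $\cC$ and $0$ elsewhere, and its degree is at most $c(p-1)<nkh(p-1)$. By Lemma \ref{lem:sum}, the number of matrices of rank at most $2k$ in $\cC$ is divisible by $p$. But the zero matrix is the only one, a contradiction. Hence $c\ge nkh$, that is,
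\[
|\cC|\le q^{n(n-1)/2-n(\delta-1)}=q^{n(n-2\delta+1)/2}.
\]

For completeness we recall the codes attaining this bound (cf.\ \cite{DG,Coo}). On the $\F_q$-space $\F_{q^n}$ consider the bilinear forms
\[
B(x,y)=\Tr_{q^n/q}\Big(y\sum_{j=\delta}^{n-\delta}a_jx^{q^j}\Big),\qquad a_j\in\F_{q^n},\quad a_{n-j}=-a_j^{q^{n-j}}.
\]
The $a_j$ with $\delta\le j<n/2$ are arbitrary, and for $n$ even there are $q^{n/2}$ choices for $a_{n/2}$. So these forms make up an $\F_q$-space of dimension $n(n-2\delta+1)/2$.

In $B(x,x)$ the terms $j$ and $n-j$ cancel for $j\ne n/2$. The term $j=n/2$ is the trace of an element $w$ with $w^{q^{n/2}}=-w$, so it vanishes. Thus $B$ is alternating. If $B\ne0$, then its radical consists of the roots in $\F_{q^n}$ of $\sum_ja_jx^{q^j}$. This is the $q^\delta$-th power of a non-zero polynomial of degree at most $q^{n-2\delta}$, and therefore $\rk B\ge2\delta$.
\end{proof}

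For $n$ odd the bound in Theorem \ref{thm:alt} is contained in \eqref{dgbound}. For $n$ even it is smaller than \eqref{dgbound} by the factor $q^{\delta-1}$. So when $n$ and $q$ are even, the codes of Delsarte and Goethals are exactly $q^{\delta-1}$ times as large as the best additive ones.

The theorem also applies to quadratic forms in even characteristic, whose codes were studied in \cite{S20}. The rank of a quadratic form is the least number of variables in which it can be written after a linear substitution.

\begin{corollary}
Let $q$ be even and $1\le\delta\le n/2$. The largest additive groups of quadratic forms on $\F_q^n$ whose non-zero elements have rank at least $2\delta$ have order $q^{n(n-2\delta+1)/2}$.
\end{corollary}

\begin{proof}
Polarization is an $\F_q$-linear map from the space of quadratic forms onto $\Alt(n,q)$. If $Q$ has polar form $B$, then $\rk Q\in\{\rk B,\rk B+1\}$, so $\rk Q\ge2\delta$ if and only if $\rk B\ge2\delta$. A group as in the statement is therefore mapped injectively onto an additive $2\delta$-code. Conversely, each additive $2\delta$-code lifts to such a group by a linear section of the polarization map. Now apply Theorem \ref{thm:alt}.
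\end{proof}

Finally, let $\RM(r,n)$ be the binary Reed--Muller code of order $r$ and length $2^n$.

\begin{corollary}
Let $1\le\delta\le n/2$. The largest dimension of a linear code $C$ with $\RM(1,n)\subseteq C\subseteq\RM(2,n)$ and minimum distance at least $2^{n-1}-2^{n-1-\delta}$ is
\[
\frac{n(n-2\delta+1)}{2}+n+1.
\]
\end{corollary}

\begin{proof}
Polarization identifies $\RM(2,n)/\RM(1,n)$ with $\Alt(n,2)$, and the coset which corresponds to a matrix of rank $2j>0$ has minimum weight $2^{n-1}-2^{n-1-j}$ \cite[Chapter 15]{MS}. So $C$ has the required minimum distance if and only if $C/\RM(1,n)$ is a $2\delta$-code. Since $\dim\RM(1,n)=n+1$, the assertion follows from Theorem \ref{thm:alt}.
\end{proof}

Theorems \ref{thm:her} and \ref{thm:alt} concern additive codes. They do not determine the largest size of an arbitrary $d$-code of $\Her(n,q)$ with $d$ even, or of an arbitrary $2\delta$-code of $\Alt(n,q)$ with $n$ even and $q$ odd.

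\end{document}
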